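\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal C}\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\He}{He}

\begin{document}
\title{Perfect codes in ordered Hamming spaces over arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ordered Hamming space, or Niederreiter--Rosenbloom--Tsfasman space, is a product of $s$ ultrametric spaces of depth $r$ over an alphabet of size $q$. It is an open problem whether it contains a nontrivial perfect code of radius $R$ when $r,s,R\ge2$.

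We resolve this problem for $R\ge4$ up to finitely many cases: if such a code exists, then $q$, $s$ and $R$ are all bounded by an absolute constant. The depth is arbitrary, the code need not be linear, and $q$ need not be a prime power. The radii $2$ and $3$ remain open.

The zeros of the Lloyd polynomial of this space form a hypersurface, so the classical integrality condition is not available. We show instead that the dual distribution of a perfect code would have to spread along this hypersurface in a way that its integer points do not allow.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
A code is perfect if the balls of some radius around its words partition the space. For the Hamming metric over a finite field, the parameters of perfect codes were determined by Tiet\"av\"ainen \cite{tie} and by Zinoviev and Leontiev \cite{zl}. For arbitrary alphabets, Bannai \cite{ban} proved that each radius $R\ge3$ allows only finitely many nontrivial perfect codes. The remaining cases with $R\ge 3$ were excluded in a series of works that ended with those of Best \cite{best} and Hong \cite{hong}.

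The ordered Hamming metric was introduced by Niederreiter \cite{nie} in the theory of uniform distribution and by Rosenbloom and Tsfasman \cite{rt} in coding theory. Its association scheme and the resulting bounds on codes are well understood \cite{ms,bp}, but its perfect codes have not been classified. They exist in depth $r=1$, which is the Hamming case, in length $s=1$, and in radius $R=1$. We know of no other nontrivial examples.

Brualdi, Graves and Lawrence \cite{bgl} treated the lengths $s=1,2$. Gubitosi, Portela and Qureshi \cite{gpq} proved the necessary condition $(r+1)(R+1)\le rs$ and excluded $s=R+2$. Shi, Wang and Sol\'e \cite{sws} obtained further nonexistence results from a Lloyd theorem for weakly metric schemes. To the best of our knowledge, the published results do not give an absolute bound on the radius, or finiteness over all alphabets for any one radius.

\subsection{Overview of the paper}
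We prove that \emph{only finitely many triples $(q,s,R)$ with $s\ge2$ and $R\ge4$ occur for nontrivial perfect codes of depth $r\ge2$} (Theorem \ref{thm:main}).

In the Hamming space the Lloyd polynomial has one variable, the dual weight, and all its zeros must be integers. In depth $r$ it has $r$ variables $N_1,\dots,N_r$, and its zero set can contain many integer points. We view it as a perturbation of the Hamming polynomial in $N_1$. The perturbation displaces a zero by an amount which, to first order, is proportional to the fluctuation of $N_2$. The packing condition fixes the low moments of this fluctuation, while $N_1$ is an integer. These two facts conflict when the displacement is not large. This happens at every zero if $R$ is fixed and $q$ is large, and at the central zeros if $R$ is large.

The passage to Hermite polynomials for a fixed radius goes back to Bannai \cite{ban}, and the use of central zeros to Best \cite{best}. The preliminary bounds on the length are instances of the Bassalygo--Elias argument and of Delsarte's anticode bound \cite{del}.

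\vspace*{.05in}\emph{Outline of the paper:} In Section \ref{sect:codes} we state the theorem and show that a perfect code must be long. Section \ref{sect:dual} introduces the dual distribution. Codes of fixed radius are treated in Section \ref{sect:fixed}, and codes of large radius in Section \ref{sect:large}.

\vspace*{.05in}\emph{Further directions:} Our result falls short of a full classification in two ways. We do not compute the constant, so a finite list of cases is left unchecked. For $R=2,3$ we obtain finiteness only for each fixed alphabet, because the packing condition no longer fixes the fourth moment of $N_2$.

\vspace*{.05in}\emph{Remarks on notation and terminology:} We put $p=q-1$ and $\lambda=s/q$. The coefficient of $z^n$ in $F$ is $[z^n]F$. The Hermite polynomials are defined by $\sum_k\He_k(x)y^k/k!=e^{xy-y^2/2}$. Asymptotic notation refers to a sequence of perfect codes, and we pass to subsequences without comment. The letters $c,C$ denote positive constants that are the same for all members of the sequence and may change from line to line.

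\section{Perfect codes in the ordered Hamming space}\label{sect:codes}
\subsection{Definitions and the main result}
For $u\in\mathbb Z_q^r$ let $w(u)=\max\{a:u_a\ne0\}$, with $w(0)=0$. The sets $G_a=\{u:w(u)\le a\}$ form a chain of subgroups of orders $q^a$. The spheres have sizes $\sigma_0=1$ and $\sigma_a=pq^{a-1}$, $1\le a\le r$.

Let $X=(\mathbb Z_q^r)^s$. A word $x\in X$ has $s$ coordinates $x_i\in\mathbb Z_q^r$ and weight $\wt(x)=\sum_iw(x_i)$. The distance $\wt(x-y)$ depends only on which symbols of $x$ and $y$ agree, so nothing is lost by taking $\mathbb Z_q$ as the alphabet. Put $B=\{x:\wt(x)\le R\}$ and $V=|B|$.

\begin{definition}
A set $\cC\subset X$ is a \emph{perfect code} of radius $R$ if the sets $c+B$, $c\in\cC$, partition $X$. We call $(q,r,s,R)$ \emph{admissible} if $q,r,s,R\ge2$ and there is such a code with $|\cC|\ge2$.
\end{definition}

\begin{theorem}\label{thm:main}
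There is an absolute constant $C_0$ such that $\max\{q,s,R\}\le C_0$ for all admissible $(q,r,s,R)$ with $R\ge4$. For $R\in\{2,3\}$ the length $s$ is bounded in terms of $q$.
\end{theorem}

If $r>R$, then $B\subset G_R^s$, and $\cC\cap G_R^s$ is a perfect code in the space of depth $R$. It has at least two words because $s\ge2$. Hence we assume from now on that $r\le R$.

\subsection{Packing and volume estimates}
Say that a word \emph{splits} if its coordinates can be divided into two sets, each of total weight at most $R$. Such a word lies in $B-B$, so it is not a difference of two distinct codewords. Since $|\cC|\ge2$, some word does not split, and therefore
\begin{equation}\label{eq:half}
R<r\lceil s/2\rceil .
\end{equation}
Let $U=\binom sRp^R$ be the number of words in $G_1^s$ of weight $R$.

\begin{lemma}\label{lem:basic}
(a) If $\max_iw(x_i)\le d$ and $\wt(x)\le2R-d+1$, then $x$ splits.

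(b) If every translate of $A\subset X$ contains at most $M$ codewords, then $|A|\le MV$.

(c) We have $V\le q^R\binom{R+s}s$. If $s\ge2R$, the number of words of $B$ with exactly $R-d$ nonzero coordinates is at most $U\binom Rd(4R/s)^d$. In particular, $U\le V\le Ue^{4R^2/s}$ in this case.
\end{lemma}
\begin{proof}
(a) Put coordinates into the first set for as long as its weight stays at most $R$. If any are left, this set has weight at least $R-d+1$.

(b) The average number of codewords in a translate of $A$ is $|A|/V$.

(c) There are at most $\binom{R+s}s$ sequences $(w(x_i))_i$ with sum at most $R$, and each belongs to at most $q^R$ words. On a given support of size $R-d$ there are at most $\binom Rd$ such sequences, and each belongs to at most $p^{R-d}q^d\le2^dp^R$ words. Finally, $\binom s{R-d}\le\binom sR(2R/s)^d$.
\end{proof}

\subsection{Lower bounds on the length}
\begin{proposition}\label{prop:length}
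Consider a sequence of admissible parameters in which either $R\to\infty$, or $R$ is fixed and $q\to\infty$. Then
\begin{equation}\label{eq:length}
s/R\to\infty,\qquad s\ge cR^2,\qquad \lambda\ge cR .
\end{equation}
\end{proposition}
\begin{proof}
First let $R$ be fixed. By \eqref{eq:half} we have $R\le r(s-1)$, so there is a subgroup $G_1\times G_{h_2}\times\dots\times G_{h_s}$ with $h_2+\dots+h_s=R$. All its $q^{R+1}$ elements split. Lemma \ref{lem:basic} gives $q\le\binom{R+s}s$, so $s\to\infty$. This proves the first two claims in this case.

Now let $R\to\infty$. To prove $s\ge cR^2$, we exclude three possibilities.

(i) $s=o(R)$. Let $h=\lfloor R/\lceil s/2\rceil\rfloor<r$. All elements of $G_h^s$ split, and $sh\ge3R/2-s$. Hence $q^{R/2-s}\le\binom{R+s}s=e^{o(R)}$, which is false.

(ii) $cR\le s\le CR$. Put $g(\theta)=\sum_a\sigma_a\theta^a$, and choose $x\in X$ with probability $\theta^{\wt(x)}/g(\theta)^s$. Let $m(\theta)$ be the mean weight of one coordinate. Then $m(1)\ge r-1+2^{-r}\ge5r/8$. Fix $0<\eta\le1/10$. By \eqref{eq:half}, there is $\theta\in(0,1)$ with
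$$m(\theta)=(1+\eta)R/s\le0.9\,m(1).$$
This mean lies between two positive constants. The law of $w(x_i)$ is within a factor $2$ of the geometric law on $\{0,\dots,r\}$ with ratio $q\theta$. So either $r\le C$ or $q\theta\le1-c$. In both cases $w(x_i)$ has uniformly exponential tails. Hence it is nonzero with probability at least $2c_1$, where $c_1>0$ does not depend on $\eta$. In both cases we also have $\theta\le1-c$, since for bounded $r$ the limit $\theta\to1$ would give $m(\theta)/m(1)\to1$.

Let $A$ consist of the words with $|\wt(x)-(1+\eta)R|\le\eta R/2$, with at least $c_1s$ nonzero coordinates, and with all $w(x_i)\le\sqrt s$. Its probability tends to $1$, so
$$|A|\ge\tfrac12g(\theta)^s\theta^{-(1+\eta/2)R},\qquad\text{while}\qquad V\le g(\theta)^s\theta^{-R}.$$
Thus $|A|/V\to\infty$. By inclusion--exclusion, among any $M=\lceil2/c_1\rceil$ words of $A$ there are two whose supports share at least $s/M^2$ coordinates. Their difference has weight at most $(2+3\eta)R-s/M^2$. For small $\eta$ it splits by Lemma \ref{lem:basic}(a). Hence $|A|\le MV$, a contradiction.

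(iii) $s/R\to\infty$ and $s=o(R^2)$. Let $k=\lfloor R^2/8s\rfloor\to\infty$, and let $A$ be the set of words in $G_1^s$ of weight $R+k$. Then $|A|\ge U(s/4R)^k$. Among any $M=\lceil2s/R\rceil$ of these words there are two whose supports share at least $2k$ coordinates. Otherwise the union of the supports would have size at least $M(R-Mk)>s$. The difference of these two words splits. Thus $(s/4R)^k\le(3s/R)e^{32(k+1)}$, which is false.

It remains to prove the last claim in \eqref{eq:length}. Let $A$ be the set of words in $G_1^s$ that have weight $R-1$ on the last $s-2$ coordinates. All their differences split. Hence
$$Ue^{4R^2/s}\ge|A|=q^2\binom{s-2}{R-1}p^{R-1}\ge U\frac{qR}{2s},$$
and $s\ge cR^2$ gives $\lambda\ge cR$.
\end{proof}

\section{The dual distribution of a perfect code}\label{sect:dual}
In this section we express the perfect code condition in terms of the character group $\hat X$.

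\subsection{Characters and spheres}
For $A\subset X$ put $\hat A(\chi)=\sum_{x\in A}\chi(x)$. Given $\chi=(\chi_1,\dots,\chi_s)$, let $t_i$ be the least $a$ such that $\chi_i$ is nontrivial on $G_a$, with $t_i=r+1$ if $\chi_i$ is trivial. Define
$$N_a=|\{i:t_i>a\}|,\qquad1\le a\le r.$$
We write $\E$ for the mean over the uniform distribution on $\hat X$. Under this distribution $N_1$ is binomial $(s,1/q)$, and $N_{a+1}$ is binomial $(N_a,1/q)$ given $N_1,\dots,N_a$.

The sum of $\chi_i$ over the sphere $G_a\setminus G_{a-1}$ equals
$$\omega_a(t_i)=q^a\one\{t_i>a\}-q^{a-1}\one\{t_i>a-1\}.$$
These are the eigenvalues of the scheme of a chain of subgroups; see \cite{ms} and \cite[Sect.~5]{bs}. They satisfy $|\omega_a|\le\sigma_a$. The variables $\omega_2,\dots,\omega_r$ vanish when $t_i=1$. Given $t_i>1$, they are centered and uncorrelated, with variances $q\sigma_a$.

A \emph{shape} is a vector $f=(f_2,\dots,f_r)$ of nonnegative integers. Put $n(f)=\sum af_a$ and $k(f)=\sum f_a$. Let $Y_f$ be the transform of the set of words with $f_a$ coordinates of weight $a$ for $2\le a\le r$ and all other coordinates zero. We abbreviate the shapes $(k,0,\dots)$ and $(k,1,0,\dots)$ as $2^k$ and $2^k3$. For a single coordinate of weight $a$ we write
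$$Y_a=\sum_i\omega_a(t_i)=q^aN_a-q^{a-1}N_{a-1},\qquad\xi_a=Y_a/\sqrt{s\sigma_a}.$$
If $r=2$, then $N_3$, $\xi_3$ and $Y_{2^k3}$ are taken to be zero. We have
\begin{equation}\label{eq:B}
\hat B=[z^R]\frac1{1-z}\prod_{i=1}^s\Big(1+\sum_{a=1}^r\omega_a(t_i)z^a\Big)=\sum_fY_f\,A_{n(f),k(f)}(N_1),
\end{equation}
where
$$A_{n,k}(j)=[z^{R-n}](1-z)^{s-j-1}(1+pz)^{j-k}.$$
The term of shape $f$ in \eqref{eq:B} is the transform of the set of words of $B$ that have exactly $f_a$ coordinates of weight $a$ for every $a\ge2$.

\subsection{Moment identities}
Let $\cP_n$ be the span of the functions $\chi\mapsto\chi(x)$ with $\wt(x)\le n$. The triangle inequality gives $\cP_n\cP_m\subset\cP_{n+m}$. Also $N_a\in\cP_a$ and $Y_f\in\cP_{n(f)}$. The \emph{dual distribution} of a perfect code $\cC$ is the probability measure
$$\mu(\chi)=\frac{|\hat\cC(\chi)|^2}{|\cC||X|}.$$
The following facts are standard in Delsarte's theory \cite{del}.

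\begin{lemma}\label{lem:mu}
The trivial character has mass $1/V$, and $\hat B=0$ on the rest of the support of $\mu$. Moreover,
\begin{equation}\label{eq:mom}
\int F\overline G\,d\mu=\E F\overline G\qquad\text{for all }F,G\in\cP_R.
\end{equation}
\end{lemma}
\begin{proof}
The first two claims follow from $\one_\cC*\one_B=1$. If $u,v$ are functions supported on $B$, then $\langle\one_\cC*u,\one_\cC*v\rangle=|\cC|\langle u,v\rangle$, because the balls are disjoint. Parseval's identity turns this into \eqref{eq:mom}.
\end{proof}

\subsection{Krawtchouk polynomials}
Put $U_m=\binom smp^m$. The orthonormal polynomials of the binomial law of $N_1$ are
$$\phi_m(j)=U_m^{-1/2}[z^m](1-z)^{s-j}(1+pz)^j.$$
They satisfy $j\phi_m=a_{m+1}\phi_{m+1}+b_m\phi_m+a_m\phi_{m-1}$, where
\begin{equation}\label{eq:ab}
a_m=\frac{\sqrt{pm(s-m+1)}}q,\qquad b_m=\lambda+\frac{(q-2)m}q.
\end{equation}
Under \eqref{eq:length}, it follows that
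\begin{equation}\label{eq:jac}
\|(N_1-\lambda)P(N_1)\|\le C\sqrt{\lambda R}\,\|P(N_1)\|\qquad\text{if }\deg P\le2R,
\end{equation}
where the norm is that of $L_2$ of the binomial law. The same bound holds for the binomial law weighted by $N_1$, which is the binomial $(s-1,1/q)$ law shifted by $1$.

\section{Codes of fixed radius}\label{sect:fixed}
\subsection{A fixed alphabet}
We use the following theorem of Siegel \cite{sie}: if $F\in\mathbb Z[x]$ has at least two distinct complex zeros, then the largest prime factor of $F(s)$ tends to infinity with $s$.

\begin{proposition}\label{prop:fixedq}
For fixed $q$ and $R\ge2$, only finitely many $s$ are admissible.
\end{proposition}
\begin{proof}
Fix also $r\le R$. The volume $V=[z^R](\sum_a\sigma_az^a)^s/(1-z)$ is a polynomial in $s$ with rational coefficients. Its leading term is $(ps)^R/R!$ and its constant term is $1$. If it had only one distinct zero, then $R!$ would be the $R$th power of a rational number. This is impossible, since the exponent of $2$ in $R!$ lies between $1$ and $R-1$. As $V$ divides $q^{rs}$, Siegel's theorem applied to $R!\,V$ bounds $s$.
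\end{proof}

\subsection{Large alphabets}
\begin{proposition}\label{prop:largeq}
For fixed $R\ge4$, only finitely many $q$ are admissible.
\end{proposition}
\begin{proof}
Suppose that $q\to\infty$. By \eqref{eq:length} we may assume that $\lambda\to\lambda_0\in(0,\infty]$.

(i) $\lambda_0<\infty$. If $N_2=0$, every factor of the product in \eqref{eq:B} equals $1-z$ or $(1-z)(1+qz)$. Then $\hat B=\Lambda(N_1)$, where
\begin{equation}\label{eq:Lambda}
\Lambda(j)=[z^R](1-z)^{s-1}(1+qz)^j=\sum_{i=0}^R(-1)^i\binom{s-1}i\binom j{R-i}q^{R-i}.
\end{equation}
By \eqref{eq:mom}, $\int N_2\,d\mu=s/q^2\to0$, and the first $2R$ moments of $N_1$ under $\mu$ converge to those of the Poisson law with mean $\lambda_0$. So the law of $N_1$ has a limit whose first $2R-1$ moments are Poisson. This limit has at least $R$ atoms. Hence there are $R$ fixed integers that are zeros of $\Lambda$ for all large $q$ in the sequence. The polynomial $q^{-R}\Lambda$ is then eventually constant along the sequence. By \eqref{eq:Lambda}, so are $(s-1)/q$ and $(s-1)(s-2)/q^2$. It follows that $q$ is eventually constant, a contradiction.

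(ii) $\lambda_0=\infty$. Put $x=(qN_1-s)/\sqrt{ps}$ and $\xi=\xi_2$. The possible values of $x$ lie on a grid of step $q/\sqrt{ps}\asymp\lambda^{-1/2}$. Substituting $z=y/\sqrt{ps}$ in the definition of $A_{n,k}$, we obtain from \eqref{eq:B}
\begin{equation}\label{eq:pert}
(ps)^{-R/2}\hat B=L(x)+\delta\,\xi M(x)+Z,\qquad\delta=\sqrt{q/ps}\asymp s^{-1/2}.
\end{equation}
Here $L$ and $M$ are polynomials of degrees $R$ and $R-2$ that converge to $\He_R/R!$ and $\He_{R-2}/(R-2)!$. The remainder $Z$ comes from words with at most $R-2$ nonzero coordinates. By Lemma \ref{lem:basic}(c) and \eqref{eq:mom}, $\|Z\|_{L_2(\mu)}=O(1/s)$. Let $\mu'$ be the restriction of $\mu$ to the nontrivial characters. Then \eqref{eq:pert} and Lemma \ref{lem:mu} give $\|L\|_{L_2(\mu')}=O(s^{-1/2})$.

Let $\rho_1>\dots>\rho_R$ be the zeros of $L$, and let $x_i$ be a grid point nearest to $\rho_i$. Put
$$\ell(x)=\prod_{i=2}^R\frac{x-x_i}{x_1-x_i}.$$
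At a grid point $x\notin\{x_1,\dots,x_R\}$ we have $|x-x_i|\le2|x-\rho_i|$ and $|x-\rho_1|\ge c\lambda^{-1/2}$. So $|\ell(x)|\le C\sqrt\lambda\,|L(x)|$ at such points, and
\begin{equation}\label{eq:ell}
\|\ell-\one\{x=x_1\}\|_{L_2(\mu')}=O(q^{-1/2}).
\end{equation}
Since $R\ge4$, we have $\xi^2\in\cP_R$, and hence $\int\xi^4d\mu=\E\xi^4\le3+q^2/s$. At the trivial character $x=\sqrt{ps}$ and $\xi\le q\sqrt s$. For $i\le2$, its contribution to $\int\xi^i\ell\,d\mu$ is therefore $O((qs)^{-(R+1)/2}q^2s)=o(1)$. By \eqref{eq:ell} and the Cauchy--Schwarz inequality,
$$\int_{x=x_1}\xi^i\,d\mu'=\E\xi^i\ell+O\big(\sqrt{1/q+1/\lambda}\big)+o(1),\qquad i=0,1,2.$$
Now $\E(\xi\mid N_1)=0$ and $\E(\xi^2\mid N_1)=N_1/\lambda$. Also $\E\ell$ tends to a weight $\gamma>0$ of the Gauss--Hermite quadrature. So the three integrals tend to $\gamma,0,\gamma$. Thus the conditional variance of $\xi$ under $\mu'$, given $x=x_1$, tends to $1$.

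On the other hand, on the event $x=x_1$ we have $\xi=-(L(x_1)+Z)/(\delta M(x_1))$. Here $\|Z\|_{L_2(\mu)}/\delta\to0$, and $M(x_1)$ has a nonzero limit because the largest zero of $\He_R$ exceeds all zeros of $\He_{R-2}$. So the same conditional variance tends to $0$, a contradiction.
\end{proof}

\section{Codes of large radius}\label{sect:large}
In this section $R\to\infty$, so \eqref{eq:length} holds. The argument depends on whether the mean $s/q^2$ of $N_2$ stays bounded.

\subsection{The case of bounded $s/q^2$}
Here the values $N_2=0$ and $N_2=1$ both occur, and each of them forces almost $R$ integer zeros.

\begin{lemma}\label{lem:S}
Let $s\le Cq^2$. There are constants $K,D$ such that, for $k=0,1$ and large $R$, the set
$$S_k=\big\{j:\ |j-\lambda|\le K\sqrt{\lambda R},\ \ \mu(N_1=j,\,N_2=k,\,N_3=0)>0\big\}$$
has more than $R-D$ elements.
\end{lemma}
\begin{proof}
Note that $cR\le\lambda\le Cq$, so $q\to\infty$. For odd $l\ge3$ put
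$$\Psi=\binom{N_2}k\bigg(\sum_{i=0}^l(-1)^i\binom{N_2-k}i-N_3-\frac{(N_1-\lambda)^2}{K^2\lambda R}\bigg).$$
Then $\Psi\in\cP_D$ with $D=2l+2$. By the Bonferroni inequalities, $\Psi\le0$ unless $N_2=k$, $N_3=0$ and $|N_1-\lambda|\le K\sqrt{\lambda R}$. They also give
$$\E(\Psi\mid N_1=j)\ge\binom jkq^{-k}\bigg(e^{-2j/q}-\frac{(j/q)^{l+1}}{(l+1)!}-\frac{1+j/q}q-\frac{(j-\lambda)^2}{K^2\lambda R}\bigg).$$
Let $P\ne0$ be a real polynomial of degree at most $R-D$. Average the last bracket over the binomial law of $j$ weighted by $P(j)^2\binom jk$. By \eqref{eq:jac} and Jensen's inequality, the result is at least
$$e^{-C}-\frac{C^{l+1}}{(l+1)!}-\frac Cq-\frac C{K^2}.$$
This is positive for suitable constants $l,K$ and large $q$. So $\int P(N_1)^2\Psi\,d\mu>0$ by \eqref{eq:mom}, and $P$ cannot vanish on all of $S_k$.
\end{proof}

\begin{proposition}\label{prop:short}
There is no admissible sequence with $R\to\infty$ and $s\le Cq^2$.
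\end{proposition}
\begin{proof}
The polynomial $\Lambda$ in \eqref{eq:Lambda} vanishes on $S_0$. Put $e=0$ if $r\ge3$ and $e=1$ if $r=2$. By \eqref{eq:B}, the polynomial $\Lambda+\Delta_e$ vanishes on $S_1$, where
$$\Delta_e(j)=[z^R]\,q^2z^2(1-z)^{s-1-e}(1+qz)^{j-1}.$$
The derivative of $z^{-R}(1-z)^{s-e}(1+qz)^j$ has zero residue at the origin. For both values of $e$, this gives the identity
\begin{equation}\label{eq:Delta}
d_e\,\Delta_e(j)=(j-R-u_e)\Lambda(j)-(j-u_e)\Lambda(j-1),
\end{equation}
where
$$u_0=\frac{s-R}q,\quad d_0=u_0+\frac jq,\qquad u_1=\frac{s-1}q,\quad d_1=\Big(1+\frac1q\Big)u_1.$$
Since $\Delta_0(j)=\Lambda(j+1)-2\Lambda(j)+\Lambda(j-1)$, we obtain in particular
\begin{equation}\label{eq:rec}
\Big(u_0+\frac jq\Big)\Lambda(j+1)=\Big(u_0-R+j+\frac{2j}q\Big)\Lambda(j)-\Big(j+\frac jq\Big)\Lambda(j-1).
\end{equation}
As $\Lambda(0)\ne0$, no two consecutive nonnegative integers are zeros of $\Lambda$.

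Suppose that $j$ and $j+h$ belong to $S_0$, where $h\ge2$. Then $(\Lambda(j+1),\dots,\Lambda(j+h-1))$ is a nonzero solution of the tridiagonal system given by \eqref{eq:rec}. The determinant of this system is a polynomial in $j$ of degree $h-1$, with leading coefficient $\pm((1+1/q)^h-q^{-h})\ne0$. Hence a gap of length $h$ occurs in $S_0$ at most $h-1$ times. So at most $R/2$ gaps have length at most $\sqrt R$, and Lemma \ref{lem:S} gives
$$(R/2-D)\sqrt R\le2K\sqrt{\lambda R}.$$
In particular $\lambda/R\to\infty$. Therefore $j$, $u_e$ and $d_e$ are all $(1+o(1))\lambda$, uniformly for $j\in S_0\cup S_1$.

For every such $j$ we have $|\Lambda(j)|\le o(1)|\Lambda(j-1)|$. This is trivial on $S_0$, and follows from \eqref{eq:Delta} on $S_1$. Hence $\Lambda(j-1)\ne0$, and \eqref{eq:rec} gives $\Lambda(j+1)=-(1+o(1))\Lambda(j-1)$. So $\Lambda$ has a zero in $(j-1,j+1)$, and $j+1\notin S_0\cup S_1$. These intervals are thus disjoint, and $|S_0\cup S_1|\le R$. Finally, \eqref{eq:Delta} shows that $S_0\cap S_1\subset\{u_e\}$. We get $2(R-D)\le R+1$, a contradiction.
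\end{proof}

\subsection{The case $s/q^2\to\infty$}
We use the notation
$$\zeta=\sqrt{\frac R{ps}},\qquad\eps=q\zeta^2,\qquad\kappa=\sqrt{R\eps},\qquad h=\frac1{q\zeta},\qquad j_0=\frac{s-R+\sqrt{ps}}q.$$
By \eqref{eq:length}, $\eps\asymp R/s=O(1/R)$, and we may assume that $\kappa\to\kappa_0\in[0,\infty)$. Also $\lambda/R\ge c\sqrt{s/q^2}\to\infty$, and $h\asymp\sqrt{\lambda/R}\to\infty$. We will see that the zeros of $A_{0,0}$ near $j_0$ are about $\pi h$ apart.

\subsubsection{Localization}
We first reweight $\mu$ so that it concentrates near a bounded number of these zeros.

\begin{lemma}\label{lem:packet}
There is a complex polynomial $P=P(N_1)$ of degree at most $R/2$ with $\E|P|^2=1$ and $\E|P|^2(N_1-j_0)^2\le Ch^2$.
\end{lemma}
\begin{proof}
For $R/5\le m\le R$, formula \eqref{eq:ab} gives $a_m\asymp Rh$, $a_{m+1}/a_m=1+O(1/R)$ and $j_0-b_m=o(a_m)$. Define $\theta_m\in(0,\pi)$ by $2a_m\cos\theta_m=j_0-b_m$. Then $\theta_{m+1}-\theta_m=O(1/R)$. Put
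$$c_m=\max\{0,\min(m-R/4,\,R/2-m)\}\,\exp\Big(i\sum_{R/5\le l\le m}\theta_l\Big).$$
We have $\sum|c_m|^2\asymp R^3$. The numbers $a_{m+1}c_{m+1}+(b_m-j_0)c_m+a_mc_{m-1}$ are $O(Rh)$, and at most $R$ of them are nonzero. So a suitable multiple of $\sum c_m\phi_m$ has the required properties.
\end{proof}

Let $\nu=|P|^2\mu$. By \eqref{eq:mom}, this is a probability measure, and
\begin{equation}\label{eq:nu}
\int F\overline G\,d\nu=\E|P|^2F\overline G\qquad\text{for }F,G\in\cP_{R/2}.
\end{equation}
In particular,
\begin{equation}\label{eq:tight}
\nu(|N_1-j_0|>Kh)\le C/K^2.
\end{equation}
So $N_1$ lies in the window $I=\{j:|j-j_0|\le R^{1/4}h\}$ with probability tending to $1$. On $I$ we have $j/\lambda\to1$, and so the trivial character lies outside this event. From now on, convergence in law and in probability refer to $\nu$.

\begin{lemma}\label{lem:clt}
Along a subsequence, $(\xi_2,\xi_3)$ converges in law to a pair $(\gamma_2,\gamma_3)$ of independent variables, where $\gamma_2$ is standard normal. For each fixed $k$ we have, in probability,
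$$\frac{Y_{2^k}}{(s\sigma_2)^{k/2}}-\frac{\He_k(\xi_2)}{k!}\to0,\qquad\frac{Y_{2^k3}}{(s\sigma_2)^{k/2}(s\sigma_3)^{1/2}}-\xi_3\frac{\He_k(\xi_2)}{k!}\to0.$$
For every shape with $n(f)\le R/4$,
\begin{equation}\label{eq:Yf}
\int(\zeta^{n(f)}Y_f)^2d\nu\le\prod_{a=2}^r\frac{(2\kappa^2\eps^{a-2})^{f_a}}{f_a!}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:nu}, moments of fixed order can be computed from the uniform distribution weighted by $|P|^2$. This weighting does not change conditional laws given $N_1$. By \eqref{eq:jac}, all moments of $N_1/\lambda$ tend to $1$ under it.

Suppose first that $r\ge3$ and $s\ge cq^3$. Given $N_1$, the vector $(\xi_2,\xi_3)$ is a sum of $N_1$ independent, identically distributed, centered vectors with covariance matrix $\lambda^{-1}\mathrm{Id}$. Their components are bounded by $\sqrt{\sigma_2/s}=o(1)$ and $\sqrt{\sigma_3/s}=O(1)$. The sum of $\lfloor\lambda\rfloor$ such vectors has bounded exponential moments. Along a subsequence it therefore converges, with all moments, to a law that is determined by its moments. Every cumulant that involves the first component tends to $0$, except for its variance. So the limit has the stated form. The conditional moments of $(\xi_2,\xi_3)$ are polynomials in $N_1/\lambda$ with bounded coefficients. Hence the moments under $\nu$ have the same limits, and the method of moments applies.

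If $r=2$ or $s/q^3\to0$, apply this argument to $\xi_2$ alone and take $\gamma_3=0$. This is justified for $r\ge3$ by
$$\int|\xi_3|\,d\nu\le\int\frac{q^3N_3+q^2N_2}{\sqrt{s\sigma_3}}\,d\nu=O\big(\sqrt{s/q^3}\big).$$

Next, $\omega_2^2=q(q-2)\omega_2+q\sigma_2\one\{t>1\}$ and $\omega_2\omega_3=\sigma_2\omega_3$. It follows that
\begin{align*}
Y_2Y_{2^k}&=(k+1)Y_{2^{k+1}}+kq(q-2)Y_{2^k}+q\sigma_2(N_1-k+1)Y_{2^{k-1}},\\
Y_3Y_{2^k}&=Y_{2^k3}+\sigma_2Y_{2^{k-1}3}.
\end{align*}
We have $q^2/s\to0$, and $N_1/\lambda\to1$ in probability. So the first identity, after normalization, tends to the recurrence for $\He_k/k!$. Both limits in the lemma now follow by induction on $k$.

Finally, $\E(Y_f^2\mid N_1)\le N_1^{k(f)}\prod_a(q\sigma_a)^{f_a}/f_a!$, and $\E|P|^2N_1^{k(f)}\le(2\lambda)^{k(f)}$ by \eqref{eq:jac}. Since $s\sigma_a\zeta^{2a}=\kappa^2\eps^{a-2}$, we obtain \eqref{eq:Yf}.
\end{proof}

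\subsubsection{The Lloyd polynomial in the window}
We now express all the polynomials $A_{n,k}$ through two of them. Put
$$v_{n,k}(j)=\begin{pmatrix}\zeta^{-n}A_{n,k}(j)\\ \zeta^{-n-1}A_{n+1,k}(j)\end{pmatrix},\qquad v=v_{0,0}=\begin{pmatrix}L\\H\end{pmatrix}.$$

\begin{lemma}\label{lem:transfer}
The following statements hold uniformly for $j\in I$.

(a) For $0\le k\le n\le R$ we have $A_{n,k}=\zeta^n(\alpha_{n,k}L+\beta_{n,k}H)$, with $|\alpha_{n,k}|,|\beta_{n,k}|\le C^n$. Here $\alpha_{0,0}=1$, $\beta_{0,0}=0$, and
\begin{gather*}
\alpha_{2k,k}=(-1)^k+O(C^kR^{-1/2}),\qquad\beta_{2k+3,k+1}=(-1)^{k+1}+O(C^kR^{-1/2}),\\
\sqrt R\,\beta_{2k,k}=(-1)^{k+1}k+O(C^kR^{-1/4}).
\end{gather*}

(b) We have $v(j)\ne0$ and $|P(j)|\le C^R\|v(j)\|/\sqrt U$.

(c) For every fixed $K$, the number of integers $j$ with $|j-j_0|\le Kh$ and $|L(j)|\le K\sqrt\eps\,|H(j)|$ stays bounded.
\end{lemma}
\begin{proof}
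(a) Differentiating $F=(1-z)^{s-j-1}(1+pz)^{j-k}$, we find that its coefficients satisfy
$$p(s-k-m)F_{m-1}=\big(qj-s+1-kp-(q-2)m\big)F_m-(m+1)F_{m+1}.$$
Take $m=R-n-1$ and put $\eta=p\zeta=o(1)$. Using $q/\sqrt{psR}=1/(hR)$ and $R/s=O(1/R)$, we get $v_{n+1,k}=S_{n,k}v_{n,k}$, where
$$S_{n,k}=S+O\Big(R^{-3/4}+\frac{n+k}R\Big),\qquad S=\begin{pmatrix}0&1\\-1&\tau\end{pmatrix},\qquad\tau=R^{-1/2}-\eta.$$
The identity $A_{n,k}=A_{n,k+1}+pA_{n+1,k+1}$ gives $v_{0,k}=(1+\eta S_{0,k+1})v_{0,k+1}$. Multiplying these relations, we obtain
$$v_{n,k}=\big(S^n(1+\eta S)^{-k}+O(C^nR^{-3/4})\big)v.$$
Let $(\alpha_{n,k},\beta_{n,k})$ be the first row of this matrix. Put $W=S^2(1+\eta S)^{-1}$. Since $S+S^{-1}=\tau$, we have $W^{-1}=R^{-1/2}S^{-1}-1$. Therefore
$$W^k=(-1)^k\big(1+kR^{-1/2}S^{-1}\big)+O(C^k/R),\qquad S^{-1}=\begin{pmatrix}\tau&-1\\1&0\end{pmatrix}.$$
The stated formulas are read from the first rows of $W^k$ and $SW^{k+1}$.

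(b) Since $A_{R,0}=1$, part (a) shows that $v\ne0$. For $1\le m\le R$ it also gives
$$|\phi_m|=U_m^{-1/2}|A_{R-m,0}-A_{R-m+1,0}|\le C^RU_m^{-1/2}\zeta^{R-m}\|v\|.$$
It remains to note that $U/U_m\le(ps)^{R-m}m!/R!\le e^R\zeta^{-2(R-m)}$.

(c) By the definition of $A_{n,0}$,
$$\big(1-\zeta S_{0,0}(j+1)\big)v(j+1)=\big(1+p\zeta S_{0,0}(j)\big)v(j).$$
Hence
$$v(j+1)=v(j)+\frac1h\bigg(\begin{pmatrix}0&1\\-1&0\end{pmatrix}+o(1)\bigg)v(j).$$
So $v$ turns in a fixed direction, through the angle $(1+o(1))/h$ at each step. Its total rotation over $|j-j_0|\le Kh$ is bounded. The condition $|L|\le K\sqrt\eps|H|$ confines its direction to two arcs of length at most $2K\sqrt\eps$. Since $1/h=\sqrt{q\eps}\ge\sqrt\eps$, each passage through an arc takes a bounded number of steps.
\end{proof}

\subsubsection{The limit law of the displacement}
\begin{proposition}\label{prop:long}
There is no admissible sequence with $R\to\infty$ and $s/q^2\to\infty$.
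\end{proposition}
\begin{proof}
We work on the event $N_1\in I$. By \eqref{eq:B} and Lemmas \ref{lem:mu} and \ref{lem:transfer}(a),
\begin{equation}\label{eq:zero}
L\cA+H\cB+Z=0
\end{equation}
holds $\nu$-almost everywhere on it. Here
$$\cA=\sum_{n(f)\le R/4}\alpha_{n(f),k(f)}\zeta^{n(f)}Y_f,\qquad\cB=\sum_{n(f)\le R/4}\beta_{n(f),k(f)}\zeta^{n(f)}Y_f,$$
and $Z$ is the sum of the terms of \eqref{eq:B} with $n(f)>R/4$.

The words that contribute to $Z$ have fewer than $7R/8$ nonzero coordinates. By Lemma \ref{lem:basic}(c) and \eqref{eq:mom}, $\int Z^2d\mu\le2^RU(4R/s)^{R/8}$. Lemma \ref{lem:transfer}(b) now gives
\begin{equation}\label{eq:Z}
\int_{N_1\in I}\frac{Z^2}{\|v\|^2}\,d\nu\le C^R(4R/s)^{R/8}=o(\eps).
\end{equation}

We estimate the terms of $\cA$ and $\cB$ by \eqref{eq:Yf} and Lemma \ref{lem:transfer}(a). The shapes other than $2^k$ and $2^k3$ contribute $O(\eps)$ in $L_2(\nu)$ to each sum. The shapes $2^k3$ contribute $O(\sqrt\eps)$ to $\cA$. The remaining terms of $\cA$ and of $\cB/\sqrt\eps$ have norms $O(C^k/\sqrt{k!})$. For the shapes $2^k$ in $\cB$, this uses $\beta_{0,0}=0$ and $\kappa/\sqrt R=\sqrt\eps$.

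We can therefore pass to the limit term by term, using Lemma \ref{lem:clt}. Jointly in law,
\begin{align*}
\cA&\to\sum_{k\ge0}\frac{(-\kappa_0)^k}{k!}\He_k(\gamma_2)=e^{-\kappa_0\gamma_2-\kappa_0^2/2}=:\cA_0,\\
\frac{\cB}{\sqrt\eps}&\to\sum_{k\ge1}\frac{(-\kappa_0)^{k-1}}{(k-1)!}\He_k(\gamma_2)-\kappa_0\gamma_3\cA_0=(\gamma_2+\kappa_0-\kappa_0\gamma_3)\cA_0.
\end{align*}
Since $\cA_0>0$, relations \eqref{eq:zero} and \eqref{eq:Z} show that $L/\|v\|\to0$ in probability. So $|H|/\|v\|\to1$ in probability. Dividing \eqref{eq:zero} by $\sqrt\eps H\cA$, we conclude that
$$T:=-\frac{L(N_1)}{\sqrt\eps\,H(N_1)}\ \to\ \gamma_2+\kappa_0-\kappa_0\gamma_3\qquad\text{in law}.$$
The limit has no atoms, because $\gamma_2$ is normal and independent of $\gamma_3$.

By this convergence and \eqref{eq:tight}, there is a constant $K$ such that the event $\{|N_1-j_0|\le Kh,\ |T|\le K\}$ has probability at least $1/2$ for all large $R$. By Lemma \ref{lem:transfer}(c), $T$ takes a bounded number of values on this event. So one value in $[-K,K]$ is taken with probability at least $c$. This is impossible for a sequence that converges in law to a limit without atoms.
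\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Propositions \ref{prop:short} and \ref{prop:long}, the admissible radii are bounded. By Proposition \ref{prop:largeq}, each radius $R\ge4$ allows only finitely many $q$. By Proposition \ref{prop:fixedq}, each pair $(q,R)$ with $R\ge2$ allows only finitely many $s$. This proves both claims. \qed

\end{document}
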